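\documentclass{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\I}[1]{[\![#1]\!]}
\newcommand{\cv}{^{\circ}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\All}{\mathrm{All}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathsf{a}}
\newcommand{\fb}{\mathsf{b}}
\newcommand{\fd}{\mathsf{d}}
\newcommand{\fe}{\mathsf{e}}

\begin{document}

\title{On the undecidability of unification\\ modulo allegories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Allegories axiomatize binary relations with composition, intersection,
converse and identity. Their equational theory is decidable. Dougherty
asked in 2000 whether unification modulo this theory is decidable too
(Problem 98 of the RTA list). We show that it is not.

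First, we prove undecidability for one equation with one variable and
two constants. Then, we prove it for systems with a single constant.
The first result holds for every theory between the allegory axioms and
the equations valid on relations. The second one only needs an
associative and monotonic composition over a semilattice, and remains
true if the full relation is added.
\end{abstract}

\section{Introduction}

Allegories were introduced by Freyd and Scedrov \cite{freyd90} as an
algebraic account of binary relations, and have been used for deriving
programs from their specifications \cite{bird97}. They have four
operations: composition, intersection, converse and identity.

A term built with these operations can be drawn as a graph, by reading
composition as series composition and intersection as parallel
composition. An inclusion between two terms holds for all relations
exactly when there is a homomorphism between their graphs
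\cite{freyd90,andreka95}, as for conjunctive queries \cite{chandra77}.
The allegory axioms prove only some of these inclusions. Their
consequences were studied by means of graph rewriting by Guti\'errez and
Dougherty \cite{gutierrez99,dougherty00}, and Pous and Vignudelli gave a
proof that they form a decidable set \cite{pous18}.

Dougherty asked whether one can also decide if equations have a
\emph{solution} modulo these axioms \cite{rta98}. The question concerns
equations with free constants since, without them, replacing all
variables by the identity always gives a solution. The closest result
that we know of is the one recorded with the question: the
universal-existential theory is undecidable, by reduction from that of
free semigroups. This reduction says nothing about unification, which is
decidable in free semigroups \cite{makanin77}. Equations are known to be
undecidable in free inverse semigroups \cite{rozenblat85}, but these
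describe partial injections, and their laws fail for relations.

In this paper, we answer the question negatively. We consider
inequations $l[x]\le x$ in which $x$ does not touch the ends of the
graph of $l$. Each iteration of $l$ pushes $x$ further from the ends,
while a solution has a fixed finite size. Hence, every solution is
bounded from below by a term in which $x$ has disappeared. This gives
enough control on arbitrary solutions to encode the word problem for
groups and Hilbert's tenth problem.

Both encodings use a classical idea from formal languages. In the first
one, an undecidable set is obtained as a quotient of context-free
languages, in the spirit of \cite{ginsburg63}. In the second one,
multiplication is obtained from commutation and letter counting,
following B\"uchi and Senger \cite{buchi88}. The difficulty here is that
the unknowns range over graphs and not over words.

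\smallskip

{\bf Outline.} Section~\ref{sec-prelim} defines theories and graphs.
Section~\ref{sec-guard} proves the property of inequations on which the
rest depends. We then give the shorter encoding in
Section~\ref{sec-var}. It uses one variable and already answers the
question. Section~\ref{sec-words} explains how to read words in graphs
having a single label, and Section~\ref{sec-const} uses this to treat
the case of one constant.

\section{Preliminaries}
\label{sec-prelim}

{\bf Terms.} The operations are composition $tu$, intersection
$t\cap u$, converse $t\cv$, identity $1$ and top $\top$. Composition
binds tighter than intersection. A \emph{signature} $\Sigma$ is a set of
operations containing composition and intersection. The
\emph{$\Sigma$-terms} are built with these operations from
\emph{variables} and \emph{constants}, which are together called
\emph{labels}. We do not count $1$ and $\top$ among the constants. A
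term is \emph{ground} if it has no variable.

We write $t\le u$ for the equation $t\cap u=t$. If $x$ is the only
variable of $l$, then $l[t]$ is the result of replacing $x$ by $t$ in
$l$. The iterates of $l$ are $l^{(0)}=x$ and
$l^{(k+1)}=l^{(k)}[l]=l[l^{(k)}]$. In contrast, $t^k$ is the composition
of $k$ copies of $t$.

\smallskip

{\bf Theories.} An \emph{interpretation} maps every label to a binary
relation on some set $D$. Every term $t$ then denotes a relation
$\I{t}$, with $\I{1}=\id$ and $\I\top=D\times D$, composition being read
from left to right. An equation is \emph{valid} if it holds in every
interpretation.

A \emph{theory} $E$ over $\Sigma$ is a set of equations between
$\Sigma$-terms without constants. We write $E\vdash t=u$ for
provability in equational logic. The theory $\Ord$ states that
composition is associative, that intersection is associative,
commutative and idempotent, and that
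\[x(y\cap z)\le xy\qquad\qquad (x\cap y)z\le xz.\]
So, modulo $\Ord$, the relation $\le$ is a partial order, $\cap$ is its
meet, and composition is monotonic. The theory $\All$ of (untyped)
\emph{allegories} has all the operations but $\top$. It extends $\Ord$
with:
\[\begin{array}{c}
1x=x\qquad x1=x\qquad 1\cv=1\qquad (x\cv)\cv=x\\[1mm]
(xy)\cv=y\cv x\cv\qquad (x\cap y)\cv=x\cv\cap y\cv\qquad
xy\cap z\le x(y\cap x\cv z).
\end{array}\]
The last axiom is the \emph{modular law}. We say that a theory is
\emph{relational} if it contains $\Ord$ and all its equations are valid.
Examples are $\Ord$, $\All$, $\All\cup\{x\le\top\}$, and the set of all
valid equations over a given signature.

\smallskip

{\bf Unification.} Let $E$ be a theory over $\Sigma$. A
\emph{unification problem} is a finite set of equations between
$\Sigma$-terms. An \emph{$E$-unifier} is a substitution $\sigma$ of
$\Sigma$-terms for variables such that $E\vdash t\sigma=u\sigma$ for
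each equation $t=u$ of the problem. If a problem contains a constant $c$
and has a unifier, then it has a ground unifier using only the constants
of the problem: replace all the other labels by $c$. We only consider
such unifiers.

\smallskip

{\bf Graphs.} A \emph{graph} is a finite directed multigraph with
labelled edges and two distinguished vertices, its \emph{input} and its
\emph{output}. They are called its \emph{ends} and may be equal. A
\emph{homomorphism} is a map on vertices that preserves labelled edges,
the input and the output. The graph $G(t)$ of a term $t$ is defined as
follows:

\begin{itemize}
\item for a label $\lambda$, $G(\lambda)$ has two vertices and one
$\lambda$-edge from input to output;
\item $G(1)$ has one vertex, $G(\top)$ consists of two distinct ends,
and they have no edge;
\item $G(t\cv)$ is $G(t)$ with its ends exchanged;
\item $G(tu)$ is the disjoint union of $G(t)$ and $G(u)$ in which the
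output of $G(t)$ is identified with the input of $G(u)$; its input is
that of $G(t)$ and its output is that of $G(u)$;
\item $G(t\cap u)$ is the disjoint union of $G(t)$ and $G(u)$ in which
the two inputs are identified, and so are the two outputs.
\end{itemize}

\begin{lemma}[\cite{freyd90,andreka95}]
\label{lem-hom}
The inequation $t\le u$ is valid iff there is a homomorphism from $G(u)$
to $G(t)$.
\end{lemma}

\begin{proof}
Fix an interpretation. By induction on $t$, we have $(p,q)\in\I{t}$ iff
some map from the vertices of $G(t)$ to $D$ sends the input to $p$, the
output to $q$, and every $\lambda$-edge to a pair of $\I\lambda$. The
``if'' part follows by composing maps. Conversely, interpret each label
$\lambda$ by the $\lambda$-edges of $G(t)$. The pair of ends of $G(t)$
belongs to $\I{t}$, hence to $\I{u}$, and this provides the
homomorphism.\qed
\end{proof}

Paths may traverse edges in both directions, unless they are called
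directed. The \emph{depth} of a vertex is the least length of a path
joining it to an end. A vertex is \emph{accessible} if there is such a
path. Let $A(t)$ be the subgraph of $G(t)$ induced by the accessible
vertices. Homomorphisms do not increase depths, and thus preserve
accessibility. If $\top$ does not occur in $t$, then $G(t)$ is connected
and $A(t)=G(t)$.

\section{Guarded inequations}
\label{sec-guard}

\begin{definition}
A term $l$ whose only variable is $x$ is \emph{guarded} if no $x$-edge
of $G(l)$ is incident to an end of $G(l)$.
\end{definition}

For instance, $l=b\cap axa$ is guarded. The inequation $l\le x$ has the
solutions $b$, $b\cap aba$, $b\cap aba\cap aabaa$, and so on. It also
has solutions using converse, like $bb\cv b$. The next lemma applies to
all of them.

\begin{lemma}
\label{lem-guard}
Let $l$ be guarded, let $t$ be a ground term such that $l[t]\le t$ is
valid, and let $n$ be the number of vertices of $G(t)$. For every ground
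term $t_0$, there is a homomorphism from $A(t)$ to $G(l^{(n)}[t_0])$. In
particular, if $\top$ does not occur in $t$, then $l^{(n)}[t_0]\le t$ is
valid.
\end{lemma}

\begin{proof}
Call \emph{port} a vertex incident to an $x$-edge. For all terms $m$ and
$u$, the graph $G(m[u])$ is obtained from $G(m)$ by replacing every
$x$-edge by a copy of $G(u)$, whose ends are identified with the
endpoints of that edge. Assume that all the ports of $G(m)$ have depth
at least $k$. A path starting from an end of $G(m[u])$ is a path of
$G(m)$ until it first meets one of these ports, and this takes at least
$k$ steps. Therefore:

\begin{enumerate}
\item the vertices of depth less than $k$ induce the same subgraph in
$G(m[u])$ and in $G(m)$;
\item the vertices of a copy of $G(u)$, other than its ends, have depth
at least $k+1$ in $G(m[u])$.
\end{enumerate}

Since $l$ is guarded, the second point with $m=l^{(k)}$ and $u=l$ shows,
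by induction on $k$, that all the ports of $G(l^{(k)})$ have depth at
least $k$.

All the operations are monotonic on relations. So
$l^{(k+1)}[t]\le l^{(k)}[t]$ is valid for each $k$, and
$l^{(n)}[t]\le t$ is valid. By Lemma~\ref{lem-hom}, there is a
homomorphism from $G(t)$ to $G(l^{(n)}[t])$. The vertices of $A(t)$ have
depth less than $n$, and so do their images. By the first point, the
vertices of depth less than $n$ induce the same subgraph in
$G(l^{(n)}[t])$, in $G(l^{(n)})$ and in $G(l^{(n)}[t_0])$. This gives
the required homomorphism. The last assertion follows from
Lemma~\ref{lem-hom}.\qed
\end{proof}

\section{One-variable case}
\label{sec-var}

We reduce the word problem for groups to unification. There is a
finitely presented group whose word problem is undecidable
\cite{novikov55,boone59}, and every finitely presented group embeds in a
finitely presented group with two generators \cite{higman49}. So we can
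fix a group
\[\Gamma=\langle a_1,a_2\mid R\rangle\]
with $R$ finite, for which it is undecidable whether a word represents
the unit.

\smallskip

{\bf Trivial words.} We take $a_1$ and $a_2$ as constants and write
group words over the alphabet $B=\{a_1,a_1\cv,a_2,a_2\cv\}$. A word is
also seen as a term, the empty word being $1$. Let $\bar{w}$ be the
formal inverse of $w$, obtained by reversing $w$ and exchanging $a_i$
and $a_i\cv$. We assume that $R$ is closed under formal inverse.

Let $\cN$ be the least set of words that contains the empty word and
$R$, is closed under concatenation, and contains $bv\bar{b}$ whenever
$b\in B$ and $v\in\cN$.

\begin{lemma}
\label{lem-triv}
If $w$ represents the unit of $\Gamma$, then there is a word $z$ such
that $z\in\cN$ and $zw\in\cN$.
\end{lemma}

\begin{proof}
Let $\cD\subseteq\cN$ be defined like $\cN$ but without $R$. By
induction on its definition, $\cD$ is closed under the insertion of a
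factor $b\bar{b}$ at any position. So it contains every word that is
trivial in the free group.

By assumption, $w$ is equal in the free group to a word
$v=u_1r_1\bar{u}_1\ldots u_kr_k\bar{u}_k$ with $r_i\in R$. We have
$v\in\cN$. Take $z=v\bar{w}$. Then $z\in\cD$, and $zw=v(\bar{w}w)$
belongs to $\cN$ since $\bar{w}w\in\cD$.\qed
\end{proof}

We also need two standard properties of the terms below the identity.

\begin{lemma}
\label{lem-sub}
If $\All\vdash e\le 1$, then $\All\vdash 1\cap eu\le e$ for every term
$u$, and $\All\vdash e\le ee$.
\end{lemma}

\begin{proof}
Converse is monotonic, so $e\cv\le 1$. By the modular law,
\[1\cap eu\le e(u\cap e\cv)\le ee\cv\le e.\]
With $u=1$, we get $e\le ee\cv\le e\cv$. Taking converses gives
$e\cv\le e$, and thus $e\le ee\cv\le ee$.\qed
\end{proof}

{\bf The equation.} Consider the following term, which only depends on
the presentation of $\Gamma$:
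\[l\;=\;1\;\cap\;\bigcap_{r\in R}r\;\cap\;
\bigcap_{b\in B}b\,(1\cap x)\,\bar{b}.\]
Every $x$-edge of $G(l)$ is a loop on a vertex of depth $1$. So $l$ is
guarded.

\begin{theorem}
\label{thm-var}
Let $E$ be a relational theory over the signature of $\All$ that
contains $\All$. A word $w$ represents the unit of $\Gamma$ iff the
equation
\[l\;\le\;x\cap xw\]
has an $E$-unifier. Hence, $E$-unification is undecidable for problems
made of one equation with one variable and two constants.
\end{theorem}

\begin{proof}
Assume that $w$ represents the unit, and let $z$ be given by
Lemma~\ref{lem-triv}. There is a sequence of words $v_1,\ldots,v_m$
containing $z$ and $zw$ in which every word is empty, belongs to $R$, is
the concatenation of two earlier words, or is $bv\bar{b}$ for some
$b\in B$ and some earlier word $v$. Let
\[p=1\cap v_1\cap\ldots\cap v_m\qquad\quad t=pz\qquad\quad e=l[t].\]
We reason in $\All$. We have $p\le 1$ and $e\le 1$. By
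Lemma~\ref{lem-sub}, $1\cap t\le p$ and $e\le ee$. We prove that
$e\le v_i$ by induction on $i$:

\begin{itemize}
\item If $v_i$ is empty or belongs to $R$, this holds by definition of
$l$.
\item If $v_i=v_jv_k$ with $j,k<i$, then $e\le ee\le v_jv_k$.
\item If $v_i=bv_j\bar{b}$, then
$e\le b(1\cap t)\bar{b}\le bp\bar{b}\le bv_j\bar{b}$.
\end{itemize}

It follows that $e\le p$, $e\le z$ and $e\le zw$. Therefore,
$e\le ee\le pz=t$ and $e\le ee\le pzw=tw$. So $x\mapsto t$ is an
$\All$-unifier, and thus an $E$-unifier.

Conversely, let $x\mapsto t$ be a ground $E$-unifier. Since $E$ is
relational, $l[t]\le t$ and $l[t]\le tw$ are valid. Interpret terms on
the set $\Gamma$ by taking $\I{a_i}=\{(g,ga_i)\mid g\in\Gamma\}$. A word
then denotes the right multiplication by the element that it represents.
We observe that:

\begin{itemize}
\item Every ground term without $\top$ denotes a partial injection.
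Indeed, partial injections are closed under composition, intersection
and converse.
\item If $\I{u}=\id$ then $\I{l[u]}=\id$, since the words of $R$ and the
words $b\bar{b}$ all denote $\id$.
\end{itemize}

By Lemma~\ref{lem-guard}, $l^{(n)}[1]\le t$ is valid for some $n$. By
the second point, we get $\id\subseteq\I{t}$ and, by the first one,
$\I{t}=\id$. Hence,
\[\id=\I{l[t]}\subseteq\I{tw}=\I{w},\]
which means that $w$ represents the unit of $\Gamma$.\qed
\end{proof}

{\bf Example.} The construction applies to any finite presentation. With
the relator $a_1a_2$ and $w=a_2a_1$, we can take
$z=a_1\cv a_1a_2a_1a_1\cv a_2\cv$. This word is trivial in the free
group, and $zw$ is the concatenation of $a_1\cv(a_1a_2)a_1$ and
$a_1\cv(a_2\cv a_2)a_1$. The graph of the solution is a path labelled by
$z$, whose input carries one cycle for each word used in deriving
$z\in\cN$ and $zw\in\cN$.

\section{Reading words in graphs with one label}
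\label{sec-words}

The previous encoding needs two constants, converse and identity. It
also needs solutions to be connected, which is no longer the case with
$\top$. We now prepare an encoding that has none of these restrictions.
From now on, there is a single constant $c$, and ground terms may use
all five operations.

\smallskip

{\bf Letters and arcs.} The \emph{letters} are the three terms
\[\fa=c\cap c^2\qquad\quad\fb=c\cap c^3\qquad\quad\fd=c\cap c^4.\]
A non-empty word over these letters is also seen as a term. For a letter
$\fe=c\cap c^k$, an \emph{$\fe$-arc} from $p$ to $q$ in a graph consists
of an edge from $p$ to $q$ and a directed path of length $k$ from $p$ to
$q$, in which vertices may be repeated. A \emph{chain} labelled by
$\fe_1\ldots\fe_m$, with $m\ge 0$, consists of vertices
$p_0,\ldots,p_m$ and, for each $i\ge 1$, an $\fe_i$-arc from $p_{i-1}$
to $p_i$.

The \emph{language} $L(t)$ of a ground term $t$ is the set of labels of
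the chains going from the input to the output of $G(t)$. We say that $t$
is \emph{acyclic} if $A(t)$ has no directed cycle, a loop being a cycle.
In an acyclic graph, the vertices of a directed path are pairwise
distinct, and so are the vertices $p_i$ of a chain.

Every letter $\fe$ is acyclic and $L(\fe)=\{\fe\}$. We always have
$L(t)L(u)\subseteq L(tu)$. Moreover, homomorphisms preserve chains,
accessibility and the existence of directed cycles. So, by
Lemma~\ref{lem-hom}:

\begin{lemma}
\label{lem-mono}
Let $t\le u$ be a valid ground inequation. Then $L(u)\subseteq L(t)$
and, if $t$ is acyclic, then so is $u$.
\end{lemma}

An arc of $G(tu)$ could a priori use edges of both factors. This does
not happen with acyclic terms.

\begin{lemma}
\label{lem-comp}
If $t$ and $u$ are acyclic, then $tu$ is acyclic, every arc of $A(tu)$
lies in $G(t)$ or in $G(u)$, and $L(tu)=L(t)L(u)$.
\end{lemma}

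\begin{proof}
In $G(tu)$, the subgraphs $G(t)$ and $G(u)$ have exactly one common
vertex $j$, which is an end of both. So a vertex of one of them that is
accessible in $G(tu)$ is accessible in that subgraph too. Moreover,
every simple cycle, directed or not, lies in one of the two subgraphs.
Hence, $tu$ is acyclic.

The directed path of an arc of $A(tu)$ therefore has distinct vertices.
Since its length is at least $2$, it forms a simple cycle with the edge
of the arc. So the arc lies in one of the two subgraphs.

Finally, consider a chain from the input to the output. It starts at a
vertex of $G(t)$ and stops at a vertex of $G(u)$, and each of its arcs
lies in one subgraph. So $p_i=j$ for some $i$, which is unique by
acyclicity. The arcs before $p_i$ lie in $G(t)$ and those after $p_i$
lie in $G(u)$.\qed
\end{proof}

{\bf Commutation.} The language of a term may be empty. The next lemma
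is our means of forcing a solution to contain a chain.

\begin{lemma}
\label{lem-comm}
Let $t$ and $u$ be acyclic terms such that $ut\le tu$ is valid and
$L(u)=\{v\}$ for some non-empty word $v$. Then $L(t)\neq\emptyset$ and,
for each $w\in L(t)$, the word $wv$ is a prefix of a power of $v$.
\end{lemma}

\begin{proof}
By induction, $u^kt\le tu^k$ is valid for each $k\ge 1$. By
Lemma~\ref{lem-comp}, the terms $u^k$ and $u^kt$ are acyclic and
$L(u^kt)=v^kL(t)$.

Let $k$ be the number of vertices of $G(t)$. In $G(tu^k)$, some chain
labelled by $v^k$ stops at the output. By Lemma~\ref{lem-hom}, the same
holds in $G(u^kt)$. This second chain lies in $A(u^kt)$, so it has at
least $k+1$ distinct vertices and is not contained in the copy of
$G(t)$. Consider its last arc that does not lie in $G(t)$. By
Lemma~\ref{lem-comp}, this arc lies in $G(u^k)$. Its target also belongs
to $G(t)$, since it is the output or the source of the next arc. So its
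target is the input of $G(t)$, and the remaining arcs form a chain from
the input to the output of $G(t)$. Hence, $L(t)\neq\emptyset$.

Let now $w\in L(t)$, and choose $k$ such that $v^k$ is at least as long
as $wv$. By Lemma~\ref{lem-mono},
$wv^k\in L(tu^k)\subseteq L(u^kt)=v^kL(t)$. So $wv$ is a prefix of
$v^k$.\qed
\end{proof}

{\bf Counting.} For $k\in\{1,2\}$ and $w\in\{\fa,\fb\}^*$, let $|w|_k$
be the number of $\fa$'s in $w$ plus $k$ times the number of $\fb$'s in
$w$. We define:
\[L_k=\{w\,\fd\,\fa^{|w|_k}\mid w\in\{\fa,\fb\}^*\fa\}\qquad\qquad
l_k=\fa\fd\fa\;\cap\;\fa x\fa\;\cap\;\fb x\fa^k.\]
The term $l_k$ is guarded, and
$L_k=\{\fa\fd\fa\}\cup\fa L_k\fa\cup\fb L_k\fa^k$.

\begin{lemma}
\label{lem-count}
Let $k\in\{1,2\}$.
\begin{enumerate}
\item For each finite $F\subseteq L_k$, there is a ground term $t$,
using composition and intersection only, such that $\Ord$ proves
$l_k[t]\le t$ and $t\le v$ for all $v\in F$.
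\item If $t$ is ground and $l_k[t]\le t$ is valid, then $t$ is acyclic
and $L(t)\subseteq L_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By adding finitely many words of $L_k$ to $F$, we can assume that $F$
contains $\fa\fd\fa$ and that each of its other words is $\fa v\fa$ or
$\fb v\fa^k$ with $v\in F$. Let $t$ be the intersection of the words of
$F$. For $v\in F$, we have $t\le v$, hence
$l_k[t]\le\fa t\fa\le\fa v\fa$ and
$l_k[t]\le\fb t\fa^k\le\fb v\fa^k$. We also have $l_k[t]\le\fa\fd\fa$.
So $l_k[t]$ is below every word of $F$, and thus below $t$.

2. Let $t_0=\fa\fd\fa$ and $t_{n+1}=l_k[t_n]$. By Lemma~\ref{lem-guard},
there is a homomorphism from $A(t)$ to some $G(t_n)$. So it suffices to
prove that every $t_n$ is acyclic and that $L(t_n)\subseteq L_k$.

Call \emph{plain} a term built from $c$ by composition and intersection.
By induction, the graph of a plain term has distinct ends, no edge
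entering its input, no edge leaving its output, and no directed cycle.
In particular, $t_n$ is acyclic.

Let $u$ and $u'$ be plain terms whose graphs have no edge from the input
to the output. We claim that $L(u\cap u')\subseteq L(u)\cup L(u')$. Take
a chain from the input to the output of $G(u\cap u')$. The directed
paths of its arcs form a directed path that meets the ends at its first
and last vertices only. So this path lies in one of the two subgraphs,
say $G(u)$. The edge of each arc then joins two vertices of $G(u)$, and
at least one of them is not an end. So this edge belongs to $G(u)$ too,
which proves the claim.

The assumption of the claim holds for every composition of two plain
terms, and is preserved by intersection. Hence, by Lemma~\ref{lem-comp},
we have $L(t_0)=\{\fa\fd\fa\}$ and
\[L(t_{n+1})\subseteq
\{\fa\fd\fa\}\cup\fa L(t_n)\fa\cup\fb L(t_n)\fa^k.\]
By induction on $n$, $L(t_n)\subseteq L_k$.\qed
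\end{proof}

\section{One-constant case}
\label{sec-const}

An \emph{arithmetic system} is a finite set $\cS$ of equations of the
forms $n_i=1$, $n_i+n_j=n_h$ and $n_i\cdot n_j=n_h$, whose unknowns
range over the positive integers. By Matiyasevich's theorem
\cite{matiyasevich70}, it is undecidable whether a polynomial equation
with integer coefficients has a solution in positive integers. Such an
equation becomes an arithmetic system by moving negative terms to the
other side and naming all subexpressions. So the solvability of
arithmetic systems is undecidable.

\smallskip

{\bf The problem.} We associate to $\cS$ a unification problem
$\cP(\cS)$. Its variables are $x_1$, $x_2$, a variable $z_i$ for each
unknown $n_i$, and a separate variable $y$ for each product equation.
Its inequations are:
\[\begin{array}{l@{\qquad}l@{\qquad}l}
(1) & \mbox{for }k=1,2: & l_k[x_k]\le x_k\\[1mm]
(2) & \mbox{for each unknown }n_i: &
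  \fa z_i\le z_i\fa,\qquad x_1\le z_i\,\fd\,z_i\\[1mm]
(3) & \mbox{for }n_i=1: & x_1\le\fa\,\fd\,z_i\\[1mm]
(4) & \mbox{for }n_i+n_j=n_h: & x_1\le z_iz_j\,\fd\,z_h\\[1mm]
(5) & \mbox{for }n_i\cdot n_j=n_h: & \fb z_iy\le y\fb z_i,\\[1mm]
    & & x_1\le y\,\fd\,z_hz_j,\qquad x_2\le y\,\fd\,z_hz_jz_j.
\end{array}\]
They only use composition, intersection and the constant $c$.

\begin{theorem}
\label{thm-const}
Let $E$ be a relational theory over any signature. An arithmetic system
$\cS$ has a solution iff $\cP(\cS)$ has an $E$-unifier. Hence,
$E$-unification is undecidable for problems with one constant.
\end{theorem}

\begin{proof}
Assume that the positive integers $n_i$ solve $\cS$. We replace $z_i$ by
$\fa^{n_i}$ and, for each equation $n_i\cdot n_j=n_h$, we replace the
corresponding $y$ by the word $w=(\fb\fa^{n_i})^{n_j}$. The commutation
inequations of (2) and (5) then hold by associativity. The word $w$ ends
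with $\fa$, and $|w|_k=n_h+kn_j$. So, in (2)--(5), each inequation with
left-hand side $x_k$ now has a word of $L_k$ as right-hand side. Let
$F_k$ be the set of these words. We replace $x_k$ by the term given for
$F_k$ by Lemma~\ref{lem-count}(1). We obtain an $\Ord$-unifier, and thus
an $E$-unifier.

Conversely, take a ground $E$-unifier, and write $X_k$, $Z_i$ and $Y$
for the images of $x_k$, $z_i$ and $y$. Since $E$ is relational, the
corresponding instances of (1)--(5) are valid. By (1) and
Lemma~\ref{lem-count}(2), $X_k$ is acyclic and $L(X_k)\subseteq L_k$.
So, by Lemma~\ref{lem-mono}:
\begin{equation}
\mbox{if $X_k\le u$ is valid and $u$ is ground, then $u$ is acyclic and
$L(u)\subseteq L_k$.}\tag{$*$}
\end{equation}
Note that every word of $L_k$ contains exactly one $\fd$.

\begin{itemize}
\item \emph{Numbers.} By (2) and ($*$), $Z_i\fd Z_i$ is acyclic. A
directed cycle of $A(Z_i)$ would be connected to the input or to the
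output of $G(Z_i)$. It would thus be accessible in the first or in the
second copy of $G(Z_i)$ in $G(Z_i\fd Z_i)$. So $Z_i$ is acyclic. By
Lemma~\ref{lem-comm} with $u=\fa$, there is $v\in L(Z_i)$. For every
$v'\in L(Z_i)$, we have $v\fd v'\in L_1$, so $v$ is non-empty and
$v'=\fa^{|v|_1}$. Therefore, $L(Z_i)=\{\fa^{n_i}\}$ for some integer
$n_i\ge 1$. We check that these integers solve $\cS$.

\item \emph{Units and sums.} By ($*$), an inequation (3) gives
$\fa\fd\fa^{n_i}\in L_1$, that is, $n_i=1$. Similarly, an inequation (4)
gives $\fa^{n_i+n_j}\fd\fa^{n_h}\in L_1$, that is, $n_i+n_j=n_h$.

\item \emph{Products.} By (5) and ($*$), $Y\fd Z_hZ_j$ is acyclic. Both
ends of $G(Y)$ are accessible in its graph: one is the input, and the
other is joined to the output by a chain labelled by $\fd\fa^{n_h+n_j}$.
So $Y$ is acyclic. By Lemma~\ref{lem-comp}, $\fb Z_i$ is acyclic and its
language is $\{\fb\fa^{n_i}\}$. By Lemma~\ref{lem-comm} with
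$u=\fb Z_i$, there is $w\in L(Y)$ such that $w\fb$ is a prefix of a
power of $\fb\fa^{n_i}$. Hence, $w=(\fb\fa^{n_i})^m$ for some $m\ge 0$.
By ($*$), we have $w\fd\fa^{n_h+n_j}\in L_1$ and
$w\fd\fa^{n_h+2n_j}\in L_2$, and thus
\[mn_i+m=n_h+n_j\qquad\mbox{and}\qquad mn_i+2m=n_h+2n_j.\]
It follows that $m=n_j$ and $n_i\cdot n_j=n_h$.\qed
\end{itemize}
\end{proof}

The theory $\Ord$ is close to a decidable case. Without its two
monotonicity axioms, it is the disjoint union of the theories of
semigroups and of semilattices, for which unification is decidable
\cite{makanin77,baader96}.

\begin{corollary}
Unification modulo $\All$ is complete for recursively enumerable sets.
No computable function of a unifiable problem bounds the size of its
smallest unifier.
\end{corollary}

\begin{proof}
Unifiers and proofs can be enumerated. Hardness follows from
Theorem~\ref{thm-const}, since every recursively enumerable set is
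Diophantine \cite{matiyasevich70}.

Assume that there is a computable bound. Given $\cS$, compute the bound
for $\cP(\cS)$ and test whether some ground substitution within this
bound makes all the inequations valid. This is decidable by
Lemma~\ref{lem-hom}. If $\cS$ has a solution, the test succeeds by
Theorem~\ref{thm-const} for $\All$. If the test succeeds, $\cS$ has a
solution by Theorem~\ref{thm-const} for the theory of all valid
equations. So we could decide arithmetic systems.\qed
\end{proof}

{\bf Conclusion.} Unification modulo allegories is undecidable with one
variable, and also with one constant. Neither number can be lowered:
with no variable the problem is the equational theory, which is
decidable \cite{pous18}, and with no constant every problem has a
solution. Our proofs do not cover problems having one variable and one
constant at the same time, matching problems, or signatures with union.

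\begin{thebibliography}{17}

\bibitem{andreka95}
H.~Andr\'eka and D.~A. Bredikhin.
The equational theory of union-free algebras of relations.
\emph{Algebra Universalis}, 33:516--532, 1995.

\bibitem{baader96}
F.~Baader and K.~U. Schulz.
Unification in the union of disjoint equational theories: combining
decision procedures.
\emph{Journal of Symbolic Computation}, 21:211--243, 1996.

\bibitem{bird97}
R.~Bird and O.~de~Moor.
\emph{Algebra of Programming}. Prentice Hall, 1997.

\bibitem{boone59}
W.~W. Boone.
The word problem.
\emph{Annals of Mathematics}, 70:207--265, 1959.

\bibitem{buchi88}
J.~R. B\"uchi and S.~Senger.
Definability in the existential theory of concatenation and undecidable
extensions of this theory.
\emph{Zeitschrift f\"ur mathematische Logik und Grundlagen der
Mathematik}, 34:337--342, 1988.

\bibitem{chandra77}
A.~K. Chandra and P.~M. Merlin.
Optimal implementation of conjunctive queries in relational data bases.
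In \emph{Proc. of STOC}, 1977.

\bibitem{rta98}
D.~Dougherty.
Is unification modulo the theory of allegories decidable?
Problem 98 of \emph{The RTA List of Open Problems}, 2000.

\bibitem{dougherty00}
D.~Dougherty and C.~Guti\'errez.
Normal forms and reduction for theories of binary relations.
In \emph{Proc. of RTA}, LNCS 1833, 2000.

\bibitem{freyd90}
P.~J. Freyd and A.~Scedrov.
\emph{Categories, Allegories}. North-Holland, 1990.

\bibitem{ginsburg63}
S.~Ginsburg and E.~H. Spanier.
Quotients of context-free languages.
\emph{Journal of the ACM}, 10:487--492, 1963.

\bibitem{gutierrez99}
C.~Guti\'errez.
\emph{The Arithmetic and Geometry of Allegories}.
PhD thesis, Wesleyan University, 1999.

\bibitem{higman49}
G.~Higman, B.~H. Neumann and H.~Neumann.
Embedding theorems for groups.
\emph{Journal of the London Mathematical Society}, 24:247--254, 1949.

\bibitem{makanin77}
G.~S. Makanin.
The problem of solvability of equations in a free semigroup.
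\emph{Mathematics of the USSR-Sbornik}, 32:129--198, 1977.

\bibitem{matiyasevich70}
Yu.~V. Matiyasevich.
Enumerable sets are Diophantine.
\emph{Doklady Akademii Nauk SSSR}, 191:279--282, 1970.

\bibitem{novikov55}
P.~S. Novikov.
On the algorithmic unsolvability of the word problem in group theory.
\emph{Trudy Matematicheskogo Instituta imeni V.~A. Steklova}, 44, 1955.

\bibitem{pous18}
D.~Pous and V.~Vignudelli.
Allegories: decidability and graph homomorphisms.
In \emph{Proc. of LICS}, 2018.

\bibitem{rozenblat85}
B.~V. Rozenblat.
Diophantine theories of free inverse semigroups.
\emph{Siberian Mathematical Journal}, 26:860--865, 1985.

\end{thebibliography}

\end{document}
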